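\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\crr}{\mathrm{cr}}
\title{A short proof of the discrete Vessiot Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\begin{minipage}{11cm}\small
\textbf{Abstract.} We give a short proof of the theorem of Hertrich-Jeromin, Rossman and Szewieczek that the isothermic discrete channel surfaces are, up to M\"obius transformation, the surfaces of revolution, cylinders and cones. The proof is linear algebra with curvature spheres, and it allows spherical parts. We also show that the theorem needs enough vertices on each generating circle, a condition missing from its original statement. Five suffice and four do not.
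\end{minipage}
\end{center}

\section{Introduction}
\noindent A channel surface with conformal curvature line coordinates is highly symmetric. By Vessiot's Theorem (\cite{vessiot}, \cite[\S 3.7]{hj}), it is M\"obius equivalent to part of a surface of revolution, a cylinder or a cone. Hertrich-Jeromin, Rossman and Szewieczek introduced discrete channel surfaces, and their main theorem \cite[Theorem 4.5]{hrs} gives the same classification for those that are isothermic and nowhere spherical.

In this note we derive the discrete theorem directly from the definitions. Where two coordinate ribbons meet, each of them represents a common vertex as a difference of two curvature spheres, and the two representatives differ by a factor $\lambda$. The surface is isothermic exactly when $\lambda$ repeats at every second vertex. Three equal values of $\lambda$ force the two ribbons to share a 2-dimensional subspace of $\R^{4,1}$. The three possible signatures of this subspace give the three classes of surfaces.

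\subsection{Earlier work and a problem with coarse nets}
The only earlier proof known to us is that of \cite{hrs}. It constructs the generating circles, shows that neighbouring ones form Ribaucour pairs, and combines this with the 5-point sphere theorem of \cite{moutard} to find further concircular vertices. It then treats tangent, intersecting and disjoint generating circles by separate constructions and identifies the surfaces by their face-spheres. None of these steps is needed here, and neither is the assumption that the surface is nowhere spherical.

Several of our ingredients are known, although we prove what we use. Lemma~\ref{lem_face}\,(i) and (ii) are contained in \cite[Proposition 2.2 and the proof of Theorem 2.6]{hrs}. Part (iii) is an instance of a cross-ratio formula of R\"orig and Szewieczek \cite[\S 3]{rs}, which rests on \cite[\S 53]{blaschke}. A fixed subspace attached to a ribbon is central to the work of Hoffmann and Szewieczek on spherical parameter lines \cite{hs}. Telling the three classes apart by a signature is familiar from the smooth theory (\cite[\S 3.7]{hj}, \cite[\S 3]{hpp}) and from the classification of multi-circular nets by Bobenko, Pottmann and R\"orig \cite{multinet}.

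The statement in \cite{hrs} needs one correction. It does not ask for a minimum number of vertices on a generating circle, and it is false if there are only four (Example~\ref{ex_pipe}). The proof there tacitly uses more when it concludes that two generating circles with a common neighbour are cospherical. Theorem~\ref{thm_vessiot} makes the assumption explicit. Corollary~\ref{cor_all} shows, for rectangular domains, exactly which nowhere-spherical exceptions arise without it.

\subsection{Preliminaries}
We use Lie's model of sphere geometry \cite{cecil}. Oriented spheres are null lines in $\R^{4,2}$ and contact elements are null 2-planes. A Dupin cyclide is an orthogonal splitting $\R^{4,2}=D^+\oplus D^-$ into subspaces of signature $(2,1)$. As a surface, it is the envelope of the spheres in either summand.

We fix a M\"obius geometry by choosing $\pp$ with $(\pp,\pp)=-1$. Its points are the null lines in $\R^{4,1}=\langle\pp\rangle^\perp$, and each contact element contains exactly one point. Two distinct points are never orthogonal, and three distinct points are linearly independent. Points are concircular, or cospherical, if and only if they span at most three, or four, dimensions.

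A Euclidean subgeometry with Cartesian coordinates is given by null vectors $\oo,\qq\in\R^{4,1}$ with $(\oo,\qq)=-1$ and an orthonormal basis $e_1,e_2,e_3$ of $\langle\oo,\qq,\pp\rangle^\perp$. The sphere with centre $c$ and signed radius $r$ is spanned by
\begin{equation}\label{eq_sphere}
\oo+c+r\pp+\tfrac12(|c|^2-r^2)\qq .
\end{equation}

Four concircular points with complex coordinates $z_1,\dots,z_4$ in their plane have the real cross-ratio $\crr=\frac{(z_1-z_2)(z_3-z_4)}{(z_2-z_3)(z_4-z_1)}$. Their representatives \eqref{eq_sphere} have inner products $-\frac12|z_i-z_j|^2$. Hence, for arbitrary representatives $x_1,\dots,x_4$,
\begin{equation}\label{eq_cr}
\crr^2=\frac{(x_1,x_2)(x_3,x_4)}{(x_2,x_3)(x_4,x_1)},\qquad
(1-\crr)^2=\frac{(x_1,x_3)(x_2,x_4)}{(x_2,x_3)(x_4,x_1)} .
\end{equation}

\subsection{Discrete Legendre maps and isothermicity}
Let $\mathcal G$ be a quadrilateral cell decomposition of a connected surface, possibly with boundary. Interior vertices have degree 4, and the edges are labelled $+$ and $-$ alternately around each face.

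A \emph{ribbon} is a maximal chain of faces glued along $-$-edges. A \emph{seam} is a maximal path of interior $+$-edges joined at interior vertices. We number the vertices of a seam consecutively, continuing periodically if it is closed. A seam has a ribbon on each side, and one can pass from any ribbon to any other by crossing seams. For a rectangle in $\mathbb Z^2$, the ribbons are the rows of faces and the seams are the lines between them.

A \emph{discrete Legendre map} $f$ assigns contact elements to the vertices so that the two ends of each edge have a sphere in common, the \emph{curvature sphere} of that edge. We assume throughout that the ends of each edge give distinct points, as is needed for the faces to have finite non-zero cross-ratios. Then no curvature sphere is a point, and \emph{we identify each curvature sphere with its representative $s$ satisfying $(s,\pp)=-1$}.

The cross-ratio of a face is always taken starting along a $+$-edge. The map $f$ is \emph{isothermic} if the four faces around each interior vertex, in cyclic order, satisfy
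\begin{equation}\label{eq_iso}
\crr_1\,\crr_3=\crr_2\,\crr_4 .
\end{equation}
This is the local form of the usual requirement that the cross-ratios factorize \cite{bp,ddg}.

\section{Curvature spheres of a discrete channel surface}

\begin{definition}[\cite{hrs}]
A discrete Legendre map is a \emph{discrete channel surface}, with circular direction $+$, if each ribbon has a Dupin cyclide $D^+\oplus D^-$, its \emph{Lie cyclide}, such that the curvature spheres of the $\pm$-edges of the ribbon lie in $D^\pm$.
\end{definition}

\begin{lemma}\label{lem_face}
Let a face of a discrete channel surface have curvature spheres $s,s'$ on its $+$-edges and $t,t'$ on its $-$-edges. Then:
\begin{itemize}
\item[\emph{(i)}] its vertices are represented by $t-s$, $t'-s$, $t'-s'$, $t-s'$;
\item[\emph{(ii)}] $s$ and $s'$ are constant along the ribbon;
\item[\emph{(iii)}] $(s,s')$ and $(t,t')$ are non-zero, and the face is circular with
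\[
\crr=-\frac{(t,t')}{(s,s')}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
The contact element at the first vertex is $\langle s,t\rangle$. It meets $\langle\pp\rangle^\perp$ in $\langle t-s\rangle$ and it meets $D^+$ in $\langle s\rangle$. The same argument applies at the other vertices. This gives (i), and also (ii), because consecutive faces of a ribbon share $D^+$ and two contact elements.

The four vectors in (i) have alternating sum zero, so the face is circular. Their inner products are $\alpha=(t,t')$ along the $+$-edges, $\beta=(s,s')$ along the $-$-edges and $\alpha+\beta$ along the diagonals. Adjacent points are distinct, so $\alpha,\beta\neq0$. Now \eqref{eq_cr} reads $\crr^2=(\alpha/\beta)^2$ and $(1-\crr)^2=(1+\alpha/\beta)^2$, and subtracting gives (iii).
\end{proof}

\noindent We call the 2-dimensional space
\[
U:=D^-\cap\langle\pp\rangle^\perp\subset\R^{4,1}
\]
the \emph{symmetry pencil} of the ribbon. It contains the difference of any two curvature spheres on $-$-edges of the ribbon.

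Next we fix notation along a seam. By Lemma~\ref{lem_face}, all its edges carry the same curvature sphere $s$. For the ribbon on one side, let $t_m$ be the curvature sphere on the $-$-edge at the $m$-th vertex, and let $s'$ be the curvature sphere on the opposite $+$-edges. Hats denote the data of the ribbon on the other side. Both $t_m-s$ and $\hat t_m-s$ represent the $m$-th vertex, so
\begin{equation}\label{eq_lambda}
\hat t_m-s=\lambda_m\,(t_m-s)\qquad\text{with }\lambda_m\neq0 .
\end{equation}

\section{Isothermic discrete channel surfaces}

\subsection{Surfaces of revolution, cylinders and cones}
We first express the three classes in terms of symmetry pencils.

\begin{definition}[\cite{hrs}]\label{def_classes}
In a Euclidean subgeometry, a discrete channel surface is a \emph{surface of revolution}, a \emph{cylinder} or a \emph{cone} if its Lie cyclides can be chosen to be coaxial tori of revolution, circular cylinders with parallel axes, or circular cones with a common vertex, respectively.
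\end{definition}

\begin{proposition}\label{prop_pencil}
The Lie cyclides are as in Definition~\ref{def_classes} for some Euclidean subgeometry if and only if all ribbons have the same symmetry pencil.
\end{proposition}
\begin{proof}
Let $t$ be a sphere with centre $c$ and radius $r\neq0$. For three choices of a subspace $W$, we read off from \eqref{eq_sphere} the spheres of finite non-zero radius in $W\oplus\langle t\rangle$:
\begin{center}
\smallskip
\begin{tabular}{l|l|l}
$W$ & (centre, radius) & envelope\\ \hline
$\langle e_1,e_2\rangle$ & $(Ac,\,r)$, $A$ a rotation about $\R e_3$ & torus with axis $\R e_3$\\
$\langle e_3,\qq\rangle$ & $(c+\tau e_3,\,r)$, $\tau\in\R$ & cylinder parallel to $e_3$\\
$\langle \oo,\qq\rangle$ & $(\tau c,\,\tau r)$, $\tau\neq0$ & cone with vertex $0$
\end{tabular}
\smallskip
\end{center}
Thus a Dupin cyclide is of the kind in the last column exactly when one of its summands has the form $W\oplus\langle t\rangle$.

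Suppose that $U$ is the same for all ribbons. It is positive definite, degenerate or of signature $(1,1)$. Accordingly, it is the first, second or third $W$ for a suitable basis. We can arrange that $\qq$ lies in no $D^+$. In the last two cases this is automatic, as $\qq\in D^-$. In the first, $\langle\qq\rangle$ may be any of the uncountably many points orthogonal to $U$, while each of the countably many $D^+$ contains at most two points. Each $D^-$ is then orthogonal to neither $\pp$ nor $\qq$. So it contains a sphere $t$ of finite non-zero radius, and $D^-=W\oplus\langle t\rangle$.

Conversely, suppose that one $W$ lies in a summand of every Lie cyclide. If this summand is always $D^-$, then $U=W$ throughout. Otherwise $W\subset D^+$ for some ribbon, and at an adjacent seam $D^+=W\oplus\langle s\rangle$. Since $D^+$ is non-degenerate, $s\not\perp W$, and so $W\not\subset\hat D^-$. Hence $\hat D^+=W\oplus\langle s\rangle=D^+$. By connectedness all Lie cyclides coincide, and so do all symmetry pencils.
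\end{proof}

\subsection{Vessiot's Theorem}
Condition $(*)$ below holds, in particular, if every seam carries five distinct points.

\begin{theorem}[Vessiot's Theorem]\label{thm_vessiot}
Let $f$ be a discrete channel surface such that
\begin{itemize}
\item[$(*)$] every seam carries three distinct points whose indices have the same parity.
\end{itemize}
Then $f$ is isothermic if and only if some Euclidean subgeometry makes it a surface of revolution, a cylinder or a cone. The ``if'' part holds without $(*)$.
\end{theorem}

\noindent The key is that isothermicity can be read from the factors in \eqref{eq_lambda}.

\begin{lemma}\label{lem_lambda}
A discrete channel surface is isothermic if and only if $\lambda_{m-1}=\lambda_{m+1}$ along every seam.
\end{lemma}
\begin{proof}
By \eqref{eq_lambda} we have $(\hat t_m,\hat t_{m+1})=\lambda_m\lambda_{m+1}(t_m,t_{m+1})$. By Lemma~\ref{lem_face}, the two faces at the edge $(m,m+1)$ of the seam therefore satisfy
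\[
\frac{\widehat{\crr}}{\crr}=\lambda_m\lambda_{m+1}\,\frac{(s,s')}{(s,\hat s')} .
\]
Condition \eqref{eq_iso} at the $m$-th vertex says that this quotient is the same for the edges $(m-1,m)$ and $(m,m+1)$. The last factor does not depend on $m$, so this means $\lambda_{m-1}=\lambda_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_vessiot}]
By Proposition~\ref{prop_pencil}, it suffices to show that $f$ is isothermic if and only if $U=\hat U$ at every seam.

Let $f$ be isothermic. By $(*)$ and Lemma~\ref{lem_lambda}, there are three distinct points on the seam, with indices $i,j,k$, such that $\lambda_i=\lambda_j=\lambda_k=:\lambda$. Subtracting the corresponding equations \eqref{eq_lambda} gives
\[
\hat t_i-\hat t_k=\lambda\,(t_i-t_k),\qquad \hat t_j-\hat t_k=\lambda\,(t_j-t_k).
\]
These two vectors lie in $U\cap\hat U$. They are independent, because the three distinct points $t_i-s$, $t_j-s$, $t_k-s$ are. Hence $U=\hat U$.

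Conversely, let $U=\hat U$. The inner product of \eqref{eq_lambda} with $s'$ gives
\[
(\hat t_m,s')=(1-\lambda_m)(s,s').
\]
The left side does not depend on $m$, since differences of the $\hat t_m$ lie in $\hat U=U\perp s'$. As $(s,s')\neq0$, the factor $\lambda_m$ is constant along the seam, and Lemma~\ref{lem_lambda} applies.
\end{proof}

\subsection{Nowhere-spherical surfaces and an example}
The proof is now complete. In this last subsection we compare the result with its formulation in \cite{hrs}. There the surface is \emph{nowhere spherical}, meaning that the nine vertices of the four faces at an interior vertex are never cospherical. Isothermicity is tested by the 5-point sphere condition of \cite{moutard}, which asks that each interior vertex be cospherical with its four diagonal neighbours.

Lemma~\ref{lem_lambda} follows just as quickly if this condition is taken as the definition. Put $x_m=t_m-s$, $a=s-s'$ and $b=s-\hat s'$. The nine vertices around the vertex $m=0$ are
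\[
x_m,\qquad x_m+a,\qquad \lambda_mx_m+b\qquad(m=-1,0,1).
\]
They are not cospherical exactly when $x_{-1},x_0,x_1,a,b$ are independent. In that case the five vectors $x_0$, $x_{\pm1}+a$, $\lambda_{\pm1}x_{\pm1}+b$ are dependent if and only if $x_1-x_{-1}$ is parallel to $\lambda_1x_1-\lambda_{-1}x_{-1}$, that is, if and only if $\lambda_{-1}=\lambda_1$.

We can also describe what happens without $(*)$. By an \emph{inversion} we mean the reflection of $\R^{4,2}$ along a non-null vector of $\R^{4,1}$.

\begin{corollary}\label{cor_all}
Let $(f_{m,n})$ be a nowhere-spherical discrete channel surface on a finite or infinite rectangle in $\mathbb Z^2$, with $m$ running in the circular direction. It is isothermic if and only if
\begin{itemize}
\item[\emph{(i)}] some Euclidean subgeometry makes it a surface of revolution, a cylinder or a cone, or
\item[\emph{(ii)}] a single inversion interchanges $f_{m,n}$ and $f_{m+2,n}$ whenever both are defined.
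\end{itemize}
In case \emph{(ii)} each seam carries at most four distinct points.
\end{corollary}
\begin{proof}
We may assume that there is an interior vertex, since otherwise both sides hold trivially. As just seen, $x_m$ and $x_{m+2}$ are distinct points on every seam. So $t_{m+2}-t_m=x_{m+2}-x_m$ is not null.

If $f$ is isothermic, then $\hat t_{m+2}-\hat t_m=\lambda_m(t_{m+2}-t_m)$. For each $m$, the line $\langle t_{m+2}-t_m\rangle$ is therefore the same on all ribbons. If (i) fails, then two symmetry pencils differ, and all these lines equal their intersection $\langle w\rangle$. The reflection along $w$ fixes each $s$ and interchanges $t_m$ and $t_{m+2}$, which gives (ii).

Conversely, (i) implies isothermicity by Theorem~\ref{thm_vessiot}. An inversion as in (ii) maps $t_m,\hat t_m$ to $t_{m+2},\hat t_{m+2}$. It also fixes $s$, which spans $f_{m,n}\cap f_{m+2,n}$. Applying it to \eqref{eq_lambda} gives $\lambda_m=\lambda_{m+2}$. Finally, (ii) implies $f_{m+4,n}=f_{m,n}$.
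\end{proof}

\noindent Case (ii) does occur without (i), even on all of $\mathbb Z^2$ and with embedded faces.

\begin{example}\label{ex_pipe}
Let $H=\langle e_1,e_2\rangle$ be the horizontal plane in $\R^3$, and let $c_0$ be a unit circle in a vertical plane with centre on $H$. Take two distinct points of $c_0$ above $H$, other than its highest point, as the vertices $m=0,1$. For all $m\in\mathbb Z$, let vertex $m+2$ be the mirror image of vertex $m$ in $H$.

Choose numbers $R_n>1$ with $R_n\neq R_{n-1}$ for all $n\in\mathbb Z$. Let $c_{n+1}$ and its vertices arise from $c_n$ by a quarter turn about a vertical line $\ell_n$ that lies in the plane of $c_n$, at distance $R_n$ from its centre. Give each vertex the normal pointing to the centre of its circle. The $n$-th ribbon then samples, along curvature lines, the torus swept out by $c_n$ about $\ell_n$. We obtain a discrete channel surface whose faces are isosceles trapezoids. Its Lie cyclides are these tori, and they are unique because the $t_m$ span $D^-$.

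Three consecutive vertices determine $c_n$, and the only sphere through $c_n$ and $c_{n+1}$ has radius $(1+R_n^2)^{1/2}$. So the surface is nowhere spherical. The reflection in $H$ satisfies Corollary~\ref{cor_all}\,(ii), so the surface is isothermic.

However, its symmetry pencil is not constant. On the $n$-th ribbon, $D^+$ is spanned by the unit spheres centred on the core circle of the torus. By \eqref{eq_sphere}, their differences span $\langle e_1+a_1\qq,\,e_2+a_2\qq\rangle$, where $(a_1,a_2,0)\in\ell_n$. Since $\ell_{n-1}\neq\ell_n$, the space $U\cap\hat U$ at the seam $c_n$ is orthogonal to the five independent vectors $e_1,e_2,\qq,\pp,s$. Hence $U\neq\hat U$.

Nor is $-$ a circular direction. The curvature spheres on the $-$-edges of the $n$-th ribbon are centred on $\ell_n$, so they vary with $n$, which Lemma~\ref{lem_face}\,(ii) would forbid. By Proposition~\ref{prop_pencil}, no Euclidean subgeometry makes this surface a surface of revolution, a cylinder or a cone.
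\end{example}

\end{document}
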